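\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[scale=0.75]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{remark}[teo]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\cvd}{\overset{d}{\Longrightarrow}}

\title{Total variation limit theorem and optimal resampling\\ for particle filters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Resampling makes the particles of a filter dependent, and each resampling scheme has so far needed its own asymptotic analysis. We give an analysis common to all of them. We assume that the offspring are listed in random order and that the mutation kernels satisfy a square integrability and irreducibility condition. The scheme is any unbiased one whose variance on an i.i.d.\ sample is at most a constant times the multinomial variance. We prove that, at each step, the law of the \emph{whole} population is contiguous to that of an i.i.d.\ sample from the exact predictive distribution. Hence a conditional central limit theorem for one resampling of an i.i.d.\ sample implies the central limit theorem at all steps. In that case the likelihood ratio of the population converges to the density of a Gaussian measure, which gives its limiting total variation distance to the i.i.d.\ sample. We then determine the best scheme among those which only use the weights. Every limit law of the error dominates an explicit Gaussian law in the convex order. This Gaussian law is attained, for all models, horizons and test functions at once, by sorting the particles by weight and rounding the weights with the pivotal method.
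\end{abstract}

\section{Introduction}

Particle filters approximate a sequence of probability distributions by a population of $M$ points which is weighted, resampled and moved at random. They were introduced in this form by Gordon et al.\ \cite{gordon} to estimate the hidden state of a system from noisy observations, and they also provide unbiased estimates of likelihoods and other normalizing constants (see \cite{delmoral}, \cite{chopinbook}). The weights and the moves are largely dictated by the model. The resampling step is left to the user.\\

Given points $x_1,\dots,x_M$ with weights $w_1,\dots,w_M$ summing to $M$, a resampling scheme draws integers $N_1,\dots,N_M$ such that
\begin{equation}\label{unbiased}
N_m\ge0,\qquad \sum_{m=1}^MN_m=M,\qquad \E(N_m)=w_m,
\end{equation}
and keeps $N_m$ copies of $x_m$. The usual choices are the multinomial, residual, stratified \cite{kitagawa} and systematic \cite{carpenter} schemes, and the pivotal scheme \cite{deville}, \cite{srinivasan}, called SSP in \cite{gerber}. Two questions arise. How does the error of the filter depend on the scheme? Which scheme is the best one?\\

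We recall some of the existing answers. The central limit theorem at every step is known for multinomial resampling \cite{dmg}, \cite{chopin}, \cite{kunsch} and for residual resampling \cite{chopin}, \cite{douc}. Gerber et al.\ \cite{gerber} proved it for stratified resampling along the Hilbert curve, where resampling does not contribute to the asymptotic variance. Flenghi and Jourdain \cite{FJ} proved a central limit theorem for one stratified resampling of an \emph{i.i.d.} sample. The particles are no longer independent after this first step, and their formula for the later variances rests on two conjectures. For multinomial resampling the particles are conditionally i.i.d., so that the population can be compared with a product measure, as in \cite{shiga}, \cite{dmg} and \cite[Chapter 8]{delmoral}. This structure is lost with the other schemes.

On the second question, Douc et al.\ \cite{douc} showed that the residual and stratified schemes have a smaller conditional variance than the multinomial one. Crisan and Lyons \cite{crisan} advocated schemes which minimize the variance of each $N_m$. Webber \cite{webber} bounded from above the asymptotic variance obtained by sorting the particles along a real statistic, and Li et al.\ \cite{li} proved optimality properties of schemes which sort the positions. Sorting positions loses its efficiency as the dimension grows, and most implementations use the weights alone. For nearly uniform weights, Chopin et al.\ \cite{cssv} recommend to separate first the weights below the mean from the others. We know of no matching lower and upper bounds for the error of a filter whose resampling uses the weights alone.\\

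In this paper we answer both questions for filters whose offspring are listed in random order. For schemes which do not depend on the labels of the particles this is no restriction. For the others it is a common convention (see \cite{finke} for a recent discussion). Our starting point is that forgetting the labels hides almost all the dependence: the population becomes contiguous to an i.i.d.\ sample. One-step results such as that of \cite{FJ} then extend to all steps, with the same resampling variance. The same principle gives a lower bound over all reasonable schemes which use the weights alone. It turns out that the least possible contribution of a resampling step to the asymptotic variance is
\[
\eta\big(\{g\}(1-\{g\})\,\Var_\eta(f\mid g)\big),
\]
where $\eta$ is the law of a particle, $g$ its normalized weight and $f$ the relevant test function. One simple scheme attains this value at every step.

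Our key estimate extends a bound of Han and Niles-Weed \cite{han} for randomly permuted independent variables, and its proof follows theirs. For a single i.i.d.\ sample, the expression above is an analogue of the Godambe--Joshi bound of survey sampling \cite{godambe}. Its validity inside a filter and in the convex order is, to our knowledge, new. We do not treat schemes which exploit the order inherited from the previous steps, and so we do not settle the conjectures of \cite{FJ} as they are stated.\\

The main results are stated in Section \ref{secmain}. Section \ref{seccontig} compares the population with an i.i.d.\ sample, Section \ref{secclt} proves the limit theorems and Section \ref{secopt} the optimality theorem. The key estimate is proved in Section \ref{secperm}. In Section \ref{secex} we check the hypotheses for the usual schemes and compare their variances.\\

\textbf{Notation.} We write $\{x\}=x-\lfloor x\rfloor$, and $\mathcal B_b(E)$ for the set of bounded measurable real functions on $E$. The letter $Z$ denotes a standard Gaussian variable independent of everything else. For a probability $\mu$, $L^2_0(\mu)$ is the space of centered square integrable functions. For symmetric matrices, $A\preceq B$ means that $B-A$ is positive semidefinite, and $\|A\|$ is the operator norm. The relative entropy is denoted by $\KL$. A sequence of probabilities $(\PP^M)$ is \emph{contiguous} to $(\QQ^M)$ if $\QQ^M(A_M)\to0$ implies $\PP^M(A_M)\to0$.

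\section{Statement of the Main Results}\label{secmain}

Let $E$ be a standard Borel space, $\eta_0$ a probability on $E$, $(P_n)_{n\ge1}$ Markov kernels and $(g_n)_{n\ge0}$ positive bounded measurable functions. The distributions to be approximated are
\[
\hat\eta_n(f)=\frac{\eta_n(g_nf)}{\eta_n(g_n)},\qquad \eta_{n+1}=\hat\eta_nP_{n+1}.
\]
Multiplying $g_n$ by a constant does not change the algorithm, so we suppose that $\eta_n(g_n)=1$.

A \emph{resampling scheme} for step $n$ is, for each $M$, a Markov kernel which associates with $x\in E^M$ a vector of integers satisfying \eqref{unbiased} for $w_m=Mg_n(x_m)/\sum_jg_n(x_j)$. It may depend on $x$ in any way. We set $\Delta_m=N_m-w_m$, we denote by $C_n^M(x)$ the covariance matrix of $(N_m)_{m\le M}$ given $x$, and we define the resampling error
\[
D_n^M(f)=\frac1{\sqrt M}\sum_{m=1}^M\Delta_mf(x_m).
\]
The particle filter is the following algorithm.
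\begin{itemize}
\item[] \textbf{Initialization:} $X_0^1,\dots,X_0^M$ are i.i.d.\ with law $\eta_0$.
\item[] \textbf{Selection:} the scheme of step $n$ is applied to $X_n=(X_n^m)_{m\le M}$. The selected copies are listed in a uniformly random order as $Y_{n+1}^1,\dots,Y_{n+1}^M$.
\item[] \textbf{Mutation:} given the past, the $X_{n+1}^m$ are independent with laws $P_{n+1}(Y_{n+1}^m,\cdot)$.
\end{itemize}
We write
\[
\eta_n^M=\frac1M\sum_{m=1}^M\delta_{X_n^m},\qquad \hat\eta_n^M=\frac1M\sum_{m=1}^MN_m\delta_{X_n^m},\qquad \gamma_n^M=\Big(\prod_{k<n}\eta_k^M(g_k)\Big)\eta_n^M .
\]
With our normalization, $\gamma_n^M(1)$ is the ratio of the estimated normalizing constant to the true one. Let $\PP_n^M$ be the law of $X_n$ on $E^M$ and let $\QQ_n^M=\eta_n^{\otimes M}$. We also regard $\eta_n^M$ and $G_n^M(f)=\sqrt M(\eta_n^M(f)-\eta_n(f))$ as functions on $E^M$.\\

The first two hypotheses concern the model, and are imposed for all $n$.
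\begin{itemize}
\item[\textbf{I1}] $0<g_n\le\bar g_n<\infty$.
\item[\textbf{I2}] For $n\ge1$ and $\hat\eta_{n-1}$-almost every $x$, $P_n(x,dz)=p_n(x,z)\eta_n(dz)$, and
\[
\chi_n:=\iint(p_n-1)^2\,d\hat\eta_{n-1}\,d\eta_n<\infty,\qquad \rho_n^2:=\sup_{f\in L_0^2(\eta_n),\ \eta_n(f^2)\le1}\hat\eta_{n-1}\big((P_nf)^2\big)<1.
\]
\end{itemize}
The other two concern the scheme of step $n$. \emph{They only involve one resampling of an i.i.d.\ sample} $x\sim\QQ_n^M$.
\begin{itemize}
\item[\textbf{I3}] There is $\kappa<\infty$ such that $\QQ_n^M\big(C_n^M\preceq\kappa\,\diag(w)\big)\to1$.
\item[\textbf{I4}] For each $f\in\mathcal B_b(E)$ there is $V_n(f)\ge0$ such that, for all $u\in\R$, $\E(e^{iuD_n^M(f)}\mid x)$ converges to $e^{-u^2V_n(f)/2}$ in $\QQ_n^M$-probability.
\end{itemize}
Since $\sum_m\Delta_m=0$, the inequality in \textbf{I3} says that the conditional variance is at most $\kappa$ times that of multinomial resampling. Section \ref{secex} checks it for the usual schemes.

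\begin{remark}
If $\chi_n<\infty$, then $P_n:L^2(\eta_n)\to L^2(\hat\eta_{n-1})$ is compact and the supremum defining $\rho_n$ is attained. If moreover $p_n>0$, the equality case of Jensen's inequality gives $\rho_n<1$. Thus \textbf{I2} holds in the following situations.
\begin{enumerate}
\item $P_n$ has a positive density, bounded by $b$, with respect to a finite measure $\lambda$. Then $1+\chi_n\le b\lambda(E)$.
\item $E=\R^d$, $\eta_0$ is Gaussian, the dynamics is linear with nondegenerate Gaussian noise, and the $g_n$ are log-concave. This covers the linear Gaussian and stochastic volatility models. Indeed, take the noise standard, with density $\varpi$, and let $Y$ be the image of $\hat\eta_{n-1}$ by the linear map. Then $1+\chi_n=\int\E(\varpi(z-Y)\mid Y+\text{noise}=z)\,dz$. The law of $Y$ is $c$-strongly log-concave on its support for some $c>0$. Its conditional law therefore has Gaussian tails around a mean which is $\frac1{1+c}$-Lipschitz in $z$, and the integral converges.
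\end{enumerate}
Some smoothing by $P_n$ is needed: without mutation, the population contains duplicates. In particular, \textbf{I2} excludes Metropolis kernels on continuous spaces.
\end{remark}

\begin{teo}\label{thcontig}
\begin{enumerate}
\item[(i)] Assume \textbf{I1-2}, and \textbf{I3} at the steps $0,\dots,n-1$. Then $\PP_n^M\ll\QQ_n^M$ and $(\PP_n^M)_M$ is contiguous to $(\QQ_n^M)_M$.
\item[(ii)] Suppose that, for some positive constants $a,b,\underline g,\bar g,\kappa$ and all $n$, the kernel $P_n$ has a density with values in $[a,b]$ with respect to a fixed measure, $\underline g\le g_n\le\bar g$, and $C_n^M(x)\preceq\kappa\,\diag(w)$ for all $M$ and $x$. Then
\[
\sup_{n\ge0}\ \sup_{M\ge1}\ \KL(\PP_n^M\mid\QQ_n^M)<\infty .
\]
\end{enumerate}
\end{teo}

To express the asymptotic variance, we fix $n$ and $f\in\mathcal B_b(E)$ and we define by backward induction $h_n=f$, $\hat h_k=P_{k+1}h_{k+1}$ and $h_k=g_k\hat h_k$. We set
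\begin{equation}\label{sigma}
\sigma_n^2(f)=\sum_{k=0}^na_k+\sum_{k=0}^{n-1}V_k(\hat h_k),\qquad a_0=\Var_{\eta_0}(h_0),\quad a_k=\hat\eta_{k-1}\big(P_kh_k^2-(P_kh_k)^2\big).
\end{equation}
Let $(e_j)_j$ be an orthonormal basis of $L_0^2(\eta_n)$ made of bounded functions. Under $\QQ_n^M$, the sequence $\mathbf G^M=(G_n^M(e_j))_j$ converges in distribution to the law $\nu$ of i.i.d.\ standard Gaussian variables.

\begin{teo}\label{thclt}
Assume \textbf{I1-2}, and \textbf{I3-4} at the steps $0,\dots,n-1$.
\begin{enumerate}
\item[(i)] For every $f\in\mathcal B_b(E)$,
\[
\sqrt M\big(\gamma_n^M(f)-\eta_n(f)\big)\cvd\mathcal N\big(0,\sigma_n^2(f)\big),\qquad G_n^M(f)\cvd\mathcal N\big(0,\sigma_n^2(f-\eta_n(f))\big).
\]
In particular, under $\PP_n^M$, $\mathbf G^M$ converges in distribution to a centered Gaussian law $\nu_n$.
\item[(ii)] The law $\nu_n$ has a density $\ell_n$ with respect to $\nu$. For every bounded continuous function $\psi$ of finitely many coordinates,
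\begin{equation}\label{lr}
\lim_{M\to\infty}\Big\|\frac{d\PP_n^M}{d\QQ_n^M}-\psi(\mathbf G^M)\Big\|_{L^1(\QQ_n^M)}=\|\ell_n-\psi\|_{L^1(\nu)}.
\end{equation}
In particular $d_{TV}(\PP_n^M,\eta_n^{\otimes M})\to d_{TV}(\nu_n,\nu)<1$.
\end{enumerate}
\end{teo}

\begin{remark}
These theorems transfer the limit theory of i.i.d.\ samples to the filter. By contiguity, every rate of convergence in probability for i.i.d.\ samples, such as that of a kernel density estimator or of a Wasserstein distance, holds for the particles. Asymptotic equicontinuity is also preserved, so Theorem \ref{thclt}(i) holds uniformly over each countable, uniformly bounded $\eta_n$-Donsker class. Finally, if a statistic converges jointly with $\mathbf G^M$ under $\QQ_n^M$, then by \eqref{lr} its limit law under the filter is obtained by reweighting with $\ell_n$.
\end{remark}

We turn to the choice of the scheme. Let $\theta_k:E\to\R$ be a measurable statistic such that $g_k$ is a function of $\theta_k$. A scheme is \emph{based on} $\theta_k$ if it depends on $x$ only through $(\theta_k(x_m))_{m\le M}$. The main example is $\theta_k=g_k$, which gives the schemes that use the weights alone. Let
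\begin{equation}\label{vstar}
V_k^*(f)=\eta_k\big(\{g_k\}(1-\{g_k\})\,\Var_{\eta_k}(f\mid\theta_k)\big),
\end{equation}
and let $\sigma_{n,*}^2(f)$ be given by \eqref{sigma} with $V_k^*$ in place of $V_k$.

The \emph{sorted pivotal scheme} is defined as follows. Sort the particles by increasing values of $\theta_k$, breaking ties at random, and start from the vector of their weights. As long as this vector has non-integer coordinates, it has at least two. Take the first two, add $\zeta$ to one and subtract $\zeta$ from the other. Here $\zeta$ is a centered random variable with two values: the smallest positive number and the largest negative number for which one of the two coordinates becomes an integer. The final vector is $(N_m)$. The cost is that of sorting $M$ real numbers.

\begin{teo}\label{thopt}
Assume \textbf{I1-2} and let $f\in\mathcal B_b(E)$.
\begin{enumerate}
\item[(i)] Suppose that the scheme of each step $k<n$ is based on $\theta_k$ and satisfies \textbf{I3}. Then the sequence $\sqrt M(\gamma_n^M(f)-\eta_n(f))$ is tight, and each of its limits in distribution $W$ satisfies
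\[
\E\varphi(W)\ge\E\varphi\big(\sigma_{n,*}(f)Z\big)\qquad\text{for every convex }\varphi:\R\to\R.
\]
In particular $\liminf_M M\,\E\big((\gamma_n^M(f)-\eta_n(f))^2\big)\ge\sigma_{n,*}^2(f)$. The same holds for $\eta_n^M(f)$ with $\sigma_{n,*}(f-\eta_n(f))$.
\item[(ii)] The sorted pivotal scheme satisfies \textbf{I3-4} with $V_k=V_k^*$. The corresponding filter thus satisfies Theorem \ref{thclt} with $\sigma_n=\sigma_{n,*}$, for every $n$ and every $f$.
\end{enumerate}
\end{teo}

No central limit theorem is assumed in (i), and the competing scheme may be tailored to the model and to $f$. When $\theta_k$ is injective we have $V_k^*=0$, in agreement with the result of \cite{gerber} for the Hilbert order.

\section{Comparison with an Independent Sample}\label{seccontig}

Given the selected points, the next population is a randomly permuted vector of independent variables. The following proposition controls its density. It is proved in Section \ref{secperm}.

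\begin{prop}\label{propperm}
Let $\mu$ be a probability on $E$ and $q_1,\dots,q_M\in L_0^2(\mu)$. Set
\[
L(z)=\frac1{M!}\sum_{\tau\in\mathfrak S_M}\prod_{j=1}^M\big(1+q_{\tau(j)}(z_j)\big),\qquad \bar q=\frac1M\sum_{i=1}^Mq_i,\qquad\Sigma=\frac1M\sum_{i=1}^Mq_i\otimes q_i,
\]
where $(q\otimes q)f=\langle q,f\rangle q$. If $\|\Sigma\|\le r<1$, then
\[
\|L\|_{L^2(\mu^{\otimes M})}^2\le\exp\Big(\frac{M\|\bar q\|^2+\tr\Sigma}{1-r}\Big).
\]
\end{prop}

The functions $1+q_i$ are not required to be nonnegative. We will use this freedom to amplify some components of $L$, and so prove that they are small.

Let $\bar\PP_n^M$ and $\bar\QQ_n^M$ be the laws of $(x,N)$ when $x$ has law $\PP_n^M$, respectively $\QQ_n^M$, and $N$ is drawn from the scheme. We need two elementary facts on contiguity.
\begin{itemize}
\item If $(\PP_n^M)$ is contiguous to $(\QQ_n^M)$, then $(\bar\PP_n^M)$ is contiguous to $(\bar\QQ_n^M)$. Indeed, the probability of an event given $x$ is the same bounded function of $x$ under both laws.
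\item If $(\PP^M)$ is contiguous to $(\QQ^M)$, then for each $\varepsilon>0$ there is $\delta>0$ such that $\limsup\QQ^M(A_M)\le\delta$ implies $\limsup\PP^M(A_M)\le\varepsilon$. This follows from a diagonal argument.
\end{itemize}

\begin{lemma}\label{lemone}
Assume \textbf{I1}, and \textbf{I3} at step $n$. Let $\Phi$ be a measurable function from $E$ to a separable Hilbert space.
\begin{enumerate}
\item[(i)] If $\hat\eta_n(\|\Phi\|^2)<\infty$ and $\hat\eta_n(\Phi)=0$, then for all $K>0$,
\[
\limsup_{M\to\infty}\bar\QQ_n^M\big(M\|\hat\eta_n^M(\Phi)\|^2>K\big)\le\frac{(4\kappa+8\bar g_n)\,\hat\eta_n(\|\Phi\|^2)}K.
\]
\item[(ii)] If $\hat\eta_n(\|\Phi\|)<\infty$, then $\hat\eta_n^M(\Phi)\to\hat\eta_n(\Phi)$ in $\bar\QQ_n^M$-probability.
\end{enumerate}
\end{lemma}

\begin{proof}
We omit the index $n$. The event
\begin{equation}\label{omega}
\Omega_M=\big\{C^M\preceq\kappa\,\diag(w),\ \eta^M(g)\ge1/2\big\}
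\end{equation}
depends on $x$ only and its probability tends to $1$. On it, $w_m\le2g(x_m)$. We write
\[
\hat\eta^M(\Phi)=\frac1M\sum_m\Delta_m\Phi(x_m)+\frac{\eta^M(g\Phi)}{\eta^M(g)}.
\]
On $\Omega_M$, the conditional second moment of the first term is at most $\kappa M^{-2}\sum_mw_m\|\Phi(x_m)\|^2$, whose expectation on $\Omega_M$ is at most $2\kappa\hat\eta(\|\Phi\|^2)/M$. Since $\eta(g\Phi)=0$, the second moment of the second term on $\Omega_M$ is at most $4\eta(g^2\|\Phi\|^2)/M\le4\bar g\,\hat\eta(\|\Phi\|^2)/M$. Markov's inequality gives (i).

Assertion (ii) follows for bounded $\Phi$. It extends to integrable $\Phi$ by truncation, because $\E(1_{\Omega_M}\hat\eta^M(\|\Phi\|))\le2\hat\eta(\|\Phi\|)$.
\end{proof}

The next proposition contains Theorem \ref{thcontig}(i). It also shows that the likelihood ratio essentially depends on finitely many empirical means.

\begin{prop}\label{propmain}
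Assume \textbf{I1-2}, and \textbf{I3} at the steps $0,\dots,n-1$. Then $\PP_n^M$ has a density $L_n^M$ with respect to $\QQ_n^M$, and $(\PP_n^M)$ is contiguous to $(\QQ_n^M)$. Moreover, for each $\varepsilon>0$ there are an integer $J$ and polynomials $T_M$ in the first $J$ coordinates, with degrees and coefficients bounded uniformly in $M$, such that
\begin{equation}\label{approx}
\limsup_{M\to\infty}\|L_n^M-T_M(\mathbf G^M)\|_{L^1(\QQ_n^M)}\le2\varepsilon.
\end{equation}
\end{prop}

\begin{proof}
For $n=0$ we have $L_0^M=1$. Suppose that the result holds at step $n-1$. We write $\hat\eta$, $\hat\eta^M$, $\bar\PP$, $\bar\QQ$ for the objects of step $n-1$, and $\rho$, $\chi$ for $\rho_n$, $\chi_n$.

Let $q_y=p_n(y,\cdot)-1$. For $\hat\eta$-almost every $y$ this is an element of $L_0^2(\eta_n)$. We have $\hat\eta(q)=0$, $\hat\eta(\|q\|^2)=\chi$ and $\langle q_y,f\rangle=P_nf(y)$ for $f\in L_0^2(\eta_n)$. Since $\PP_{n-1}^M\ll\QQ_{n-1}^M$ and $g_{n-1}>0$, the particles almost surely avoid the exceptional set. Let $y=(y_1,\dots,y_M)$ be the selected points, in any order. Given $y$, the vector $X_n$ has the density $L_y$ of Proposition \ref{propperm}, with $\mu=\eta_n$ and $q_i=q_{y_i}$. Hence $L_n^M=\E_{\bar\PP}(L_y)$.\\

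\textbf{First step: an amplified family.} Fix $s>1$ such that $s\rho<1$, and $r$ such that $(\frac{1+s\rho}2)^2<r<1$. Let $\Pi$ be the orthogonal projection on the span of $e_1,\dots,e_J$. Given $t\ge1$, we choose $J$ so large that $t^2\hat\eta(\|q-\Pi q\|^2)\le(\frac{1-s\rho}2)^2$, and we set
\[
q'_y=s\,\Pi q_y+t\,(q_y-\Pi q_y).
\]
Then $\hat\eta(q')=0$ and $\hat\eta(\|q'\|^2)\le s^2\chi+1$. For a unit vector $f\in L_0^2(\eta_n)$, the triangle inequality gives
\[
\hat\eta\big(\langle q',f\rangle^2\big)^{1/2}\le s\rho+\frac{1-s\rho}2=\frac{1+s\rho}2,
\]
so that $\|\hat\eta(q'\otimes q')\|<r$. Consider the event
\[
\Gamma_M=\big\{M\|\hat\eta^M(q')\|^2\le K,\quad\hat\eta^M(\|q'\|^2)\le s^2\chi+2,\quad\|\hat\eta^M(q'\otimes q')\|\le r\big\}.
\]
By Lemma \ref{lemone}(ii), used in $\R$ and in the space of Hilbert--Schmidt operators, the last two conditions hold with $\bar\QQ$-probability tending to $1$. By Lemma \ref{lemone}(i) and the contiguity of $\bar\PP$ to $\bar\QQ$, we can choose $K$ such that
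\[
\limsup_{M\to\infty}\bar\PP(\Gamma_M^c)\le\varepsilon .
\]
This $K$ depends on $\varepsilon$ but \emph{not on $t$ or $J$}. Let $L'_y$ be defined like $L_y$ with $q'$ in place of $q$. By Proposition \ref{propperm}, on $\Gamma_M$,
\[
\|L'_y\|_2^2\le\Lambda:=\exp\Big(\frac{K+s^2\chi+2}{1-r}\Big).
\]

\textbf{Second step: orthogonal decomposition.} We split $L^2(\eta_n)$ into the constants, the range $H_1$ of $\Pi$, and the orthogonal complement $H_2$ of these two spaces. This induces an orthogonal decomposition of the tensor power $L^2(\QQ_n^M)$. Let $L_{y,i,j}$ be the component of $L_y$ with exactly $i$ factors in $H_1$ and $j$ factors in $H_2$. Then $L'_y=\sum_{i,j}s^it^jL_{y,i,j}$. Consequently, on $\Gamma_M$ and for every integer $R$,
\begin{equation}\label{tail}
\|L_y\|_2^2\le\Lambda,\qquad\Big\|L_y-\sum_{i\le R}L_{y,i,0}\Big\|_2^2\le\Lambda\,(s^{-2R}+t^{-2}).
\end{equation}
The first bound and the Cauchy--Schwarz inequality give, for all $A\subset E^M$,
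\[
\PP_n^M(A)\le\bar\PP(\Gamma_M^c)+\sqrt{\Lambda\,\QQ_n^M(A)}.
\]
Since $\varepsilon$ is arbitrary, this proves contiguity.

We now choose $t$ and $R$ such that $\Lambda(s^{-2R}+t^{-2})\le\varepsilon^2$, and we set $F_M=\E_{\bar\PP}(1_{\Gamma_M}\sum_{i\le R}L_{y,i,0})$. Each $L_y$ is a probability density. Hence \eqref{tail} yields $\limsup\|L_n^M-F_M\|_1\le2\varepsilon$, as well as $\|F_M\|_2^2\le\Lambda$.\\

\textbf{Third step: polynomials.} The function $F_M$ is symmetric. It is therefore a linear combination of the statistics
\[
U_\alpha^M(z)=M^{-i/2}\sum_{m_1,\dots,m_i\text{ distinct}}e_{\alpha_1}(z_{m_1})\cdots e_{\alpha_i}(z_{m_i}),\qquad 0\le i\le R,\quad\alpha_1\le\dots\le\alpha_i\le J.
\]
They are orthogonal in $L^2(\QQ_n^M)$, and $\|U_\alpha^M\|_2^2\ge M(M-1)\cdots(M-i+1)/M^i$. So the coefficients of $F_M$ are bounded uniformly in $M$.

By inclusion--exclusion, $U_\alpha^M$ is a fixed polynomial in the sums $M^{-l/2}\sum_me_{\beta_1}(z_m)\cdots e_{\beta_l}(z_m)$. For $l=1$ these sums are coordinates of $\mathbf G^M$, and they have bounded moments of all orders. For $l\ge2$ they converge to constants in every $L^p$. Thus $U_\alpha^M$ is a fixed polynomial in $\mathbf G^M$, up to an error which tends to $0$ in $L^1(\QQ_n^M)$ (this is the classical argument behind \cite{dynkin}). This proves \eqref{approx}.
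\end{proof}

\begin{proof}[Proof of Theorem \ref{thcontig}(ii)]
Below, $c$ denotes constants which depend only on $a,b,\underline g,\bar g,\kappa$. We first recall the standard time-uniform estimate (see \cite[Chapter 7]{delmoral}). It only uses a one-step variance bound.

Let $Q_{k,n}f$ denote the function $h_k$ associated with $f$, and let $\Psi_{k,n}(\mu)(f)=\mu(Q_{k,n}f)/\mu(Q_{k,n}1)$. The supremum of $Q_{k,n}1$ is at most $b\bar g/(a\underline g)$ times its infimum. The Markov kernel $f\mapsto Q_{k,n}f/Q_{k,n}1$ is a product of $n-k$ kernels, each bounded below by $a/b$ times a probability. Hence, for probabilities $\mu$ and $\mu'$,
\[
|\Psi_{k,n}(\mu)(f)-\Psi_{k,n}(\mu')(f)|\le|(\mu-\mu')(\phi)|,\qquad\phi=\frac{Q_{k,n}\big(f-\Psi_{k,n}(\mu')(f)\big)}{\inf Q_{k,n}1},
\]
with $\|\phi\|_\infty\le c(1-a/b)^{n-k}\|f\|_\infty$. Take $\mu=\eta_k^M$ and $\mu'=\Psi_{k-1,k}(\eta_{k-1}^M)$, with $\mu'=\eta_0$ if $k=0$. Given $X_{k-1}$, the variable $(\mu-\mu')(\phi)$ is centered and its variance is at most $(1+\kappa)\|\phi\|_\infty^2/M$. Summing over $k$ gives $\|(\eta_n^M-\eta_n)(f)\|_2\le c\|f\|_\infty/\sqrt M$. One more selection gives
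\begin{equation}\label{unif}
\|(\hat\eta_n^M-\hat\eta_n)(f)\|_2\le c\|f\|_\infty/\sqrt M.
\end{equation}

Now let $n\ge1$, let $\PP_y$ be the law of $X_n$ given the selected points $y$, and let $\mu_y=\hat\eta_{n-1}^MP_n$. Each coordinate has law $\mu_y$ under $\PP_y$. By convexity of the relative entropy,
\[
\KL(\PP_n^M\mid\QQ_n^M)\le\E\,\KL(\PP_y\mid\QQ_n^M)=\E\,\KL(\PP_y\mid\mu_y^{\otimes M})+M\,\E\,\KL(\mu_y\mid\eta_n).
\]
The last term is at most $M\int\E\big[\big((\hat\eta_{n-1}^M-\hat\eta_{n-1})(p_n(\cdot,z))\big)^2\big]\eta_n(dz)$. It is bounded by \eqref{unif}, since $p_n\le b/a$.

For the first term we apply Proposition \ref{propperm} with $\mu=\mu_y$ and $1+q_i=dP_n(y_i,\cdot)/d\mu_y\in[a/b,b/a]$. Then $\bar q=0$ and $\tr\Sigma\le b/a$. We can write $P_n(y_i,\cdot)=\frac ab\mu_y+(1-\frac ab)\mu_i$, where the probabilities $\mu_i$ have average $\mu_y$. Jensen's inequality then gives $\|\Sigma\|\le(1-a/b)^2$. Therefore $\KL(\PP_y\mid\mu_y^{\otimes M})\le\log\|L\|_2^2\le(b/a)^2$.
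\end{proof}

\section{Central Limit Theorem}\label{secclt}

Fix $n$ and $f\in\mathcal B_b(E)$. Let $\mathcal F_k$ be the $\sigma$-algebra generated by the algorithm up to $X_k$, and let $\mathcal G_k$ be the one generated up to $Y_k$, with $\mathcal G_0$ trivial. We define the local errors $A_0=G_0^M(h_0)$ and
\[
A_k=\frac1{\sqrt M}\sum_{m=1}^M\big(h_k(X_k^m)-P_kh_k(Y_k^m)\big),\qquad B_k=D_k^M(\hat h_k)\,1_{\{C_k^M(X_k)\preceq\kappa\,\diag(w)\}}.
\]
They form a sequence of martingale increments when taken in the order
\[
S_M=A_0+B_0+A_1+\dots+B_{n-1}+A_n.
\]

\begin{lemma}\label{lemdec}
Assume \textbf{I1-2}, and \textbf{I3} at the steps $0,\dots,n-1$. Then the $A_k$ and the $B_k$ are bounded in $L^2$, $\gamma_n^M(1)\to1$ in probability, and
\begin{equation}\label{lin}
\sqrt M\big(\gamma_n^M(f)-\eta_n(f)\big)-S_M\to0\quad\text{in probability}.
\end{equation}
Moreover, if the derivatives of orders $1$ to $3$ of $\varphi$ are bounded, then
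\begin{equation}\label{mut}
\sup_{v\in\R}\big|\E(\varphi(v+A_k)\mid\mathcal G_k)-\E\varphi(v+\sqrt{a_k}Z)\big|\to0\quad\text{in }L^1.
\end{equation}
\end{lemma}

\begin{proof}
We have $\E(A_k^2)\le\|h_k\|_\infty^2$ and, since $\sum_mw_m=M$, $\E(B_k^2)\le\kappa\|\hat h_k\|_\infty^2$. The definitions give
\[
\gamma_{k+1}^M(h_{k+1})-\gamma_k^M(h_k)=\gamma_{k+1}^M(1)\,\frac{D_k^M(\hat h_k)+A_{k+1}}{\sqrt M},\qquad\eta_0(h_0)=\eta_n(f).
\]
By Theorem \ref{thcontig}(i), $\eta_k^M(g_k)\to1$ in probability, and $B_k=D_k^M(\hat h_k)$ with probability tending to $1$. Summing over $k$ proves \eqref{lin}.

Given $\mathcal G_k$, the variable $A_k$ is a sum of $M$ independent centered terms bounded by $2\|h_k\|_\infty/\sqrt M$. For $k\ge1$ its conditional variance is $\hat\eta_{k-1}^M(P_kh_k^2-(P_kh_k)^2)$. This is bounded, and converges to $a_k$ in probability by Lemma \ref{lemone}(ii) and contiguity. Lindeberg's replacement argument gives \eqref{mut}.
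\end{proof}

\begin{proof}[Proof of Theorem \ref{thclt}]
(i) The conditional law of $D_k^M(\hat h_k)$ given $\mathcal F_k$ is the same function of $X_k$ as in \textbf{I4}. By contiguity, the convergence in \textbf{I4} also holds in $\PP_k^M$-probability. Hence $\E(e^{iuB_k}\mid\mathcal F_k)\to e^{-u^2V_k(\hat h_k)/2}$ in $L^1$. By \eqref{mut}, $\E(e^{iuA_k}\mid\mathcal G_k)\to e^{-u^2a_k/2}$ in $L^1$. We condition successively, from the last term of $S_M$ to the first, and obtain $\E(e^{iuS_M})\to e^{-u^2\sigma_n^2(f)/2}$. With \eqref{lin}, this proves the first convergence.

The second one follows from
\begin{equation}\label{ratio}
\eta_n^M(f)-\eta_n(f)=\gamma_n^M(f-\eta_n(f))/\gamma_n^M(1).
\end{equation}
As $G_n^M$ is linear, the Cram\'er--Wold theorem gives the convergence of $\mathbf G^M$ to a centered Gaussian law.\\

(ii) Fix $\varepsilon>0$ and let $T_M$ be given by Proposition \ref{propmain}. From any subsequence we can extract a further one along which $T_M$ converges to a polynomial $T$. Under $\QQ_n^M$ the coordinates of $\mathbf G^M$ have bounded moments of all orders. So, along this subsequence, \eqref{approx} holds with $T$ in place of $T_M$.

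Let $F$ be a continuous function of finitely many coordinates with $|F|\le1$. By (i),
\[
|\nu_n(F)-\nu(TF)|=\lim_M\big|\E_{\QQ_n^M}\big[(L_n^M-T(\mathbf G^M))F(\mathbf G^M)\big]\big|\le2\varepsilon.
\]
Hence the signed measure $\nu_n-T\nu$ has norm at most $2\varepsilon$. As $\varepsilon$ is arbitrary, $\nu_n$ has a density $\ell_n$ with respect to $\nu$, and $\|\ell_n-T\|_{L^1(\nu)}\le2\varepsilon$.

We also have $\|(T-\psi)(\mathbf G^M)\|_{L^1(\QQ_n^M)}\to\|T-\psi\|_{L^1(\nu)}$. Thus every limit point of the left-hand side of \eqref{lr} is within $4\varepsilon$ of $\|\ell_n-\psi\|_{L^1(\nu)}$. This proves \eqref{lr}. The choice $\psi=1$ gives the last assertion.
\end{proof}

\section{Minimal Asymptotic Variance}\label{secopt}

Let $\mathcal C$ be the set of convex functions on $\R$ whose derivatives of orders $1$ to $3$ are bounded. Theorem \ref{thopt} relies on the following result for an i.i.d.\ sample, which we prove after the theorem. The index of the step is omitted.

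\begin{prop}\label{propopt}
Assume \textbf{I1}. Let $x\sim\eta^{\otimes M}$ and $f\in\mathcal B_b(E)$.
\begin{enumerate}
\item[(i)] If the scheme is based on $\theta$ and satisfies \textbf{I3}, then for all $\varphi\in\mathcal C$,
\[
\Big(\E\varphi\big(\sqrt{V^*(f)}\,Z\big)-\E\big(\varphi(D^M(f))\mid x\big)\Big)^+\to0\quad\text{in probability}.
\]
\item[(ii)] The sorted pivotal scheme satisfies \textbf{I3} with $\kappa=2$, and \textbf{I4} with $V=V^*$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thopt}]
Assertion (ii) is Proposition \ref{propopt}(ii). To prove (i), let $\varphi\in\mathcal C$ and $k<n$. Set $V=V_k^*(\hat h_k)$ and $\tilde\varphi(v)=\E\varphi(v+\sqrt VZ)$, so that $\tilde\varphi\in\mathcal C$. Consider
\[
\delta_M(v)=\big(\tilde\varphi(v)-\E(\varphi(v+B_k)\mid\mathcal F_k)\big)^+.
\]
For each $v$, $\delta_M(v)\to0$ in probability, by Proposition \ref{propopt}(i) and contiguity. The function $\delta_M$ is $2\|\varphi'\|_\infty$-Lipschitz. Since $\E(B_k\mid\mathcal F_k)=0$, Jensen's inequality bounds it by $\|\varphi'\|_\infty\sqrt V$. The sum $S'$ of the terms of $S_M$ which precede $B_k$ is $\mathcal F_k$-measurable and tight. Therefore $\delta_M(S')\to0$ in $L^1$, and
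\[
\E\varphi(S'+B_k)\ge\E\tilde\varphi(S')-o(1).
\]
By \eqref{mut}, the same holds for $A_k$, with $a_k$ in place of $V$. Removing the terms of $S_M$ one at a time, we get
\[
\liminf_{M\to\infty}\E\varphi(S_M)\ge\E\varphi(\sigma_{n,*}(f)Z).
\]

The sequence $S_M$ is bounded in $L^2$ and $\varphi$ is Lipschitz. By \eqref{lin}, the errors are tight, and each limit $W$ satisfies $\E\varphi(W)\ge\E\varphi(\sigma_{n,*}(f)Z)$ for all $\varphi\in\mathcal C$. The class $\mathcal C$ contains the affine functions and approximates uniformly each function $v\mapsto|v-v_0|$. So the inequality extends to all convex functions. The bound on the mean square error follows from Fatou's lemma, and the statement for $\eta_n^M$ from \eqref{ratio}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propopt}]
Write $\theta_m=\theta(x_m)$, $D=D^M(f)$, $V^*=V^*(f)$ and $\mathcal T=\sigma(\theta_1,\dots,\theta_M)$. Let $\bar f(\theta)$ and $v(\theta)$ be the conditional mean and variance of $f$ given $\theta$ under $\eta$, and let $\epsilon_m=f(x_m)-\bar f(\theta_m)$.

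The weights and the matrix $C^M$ are $\mathcal T$-measurable, and $\Delta$ is independent of $x$ given $\mathcal T$. Given $(\mathcal T,\Delta)$, the $\epsilon_m$ are independent and centered, with variances $v(\theta_m)$. We work on the event $\Omega_M\in\mathcal T$ of \eqref{omega}, on which $\|C^M\|\le K:=2\kappa\bar g$. In the first three steps, $\varphi$ is any real function whose derivatives of orders $1$ to $3$ are bounded, and $c$ denotes constants independent of $M$.\\

\textbf{First step: conditioning on $x$ or on $\mathcal T$ is asymptotically the same.} For $y\in\R^M$ let
\[
F(y)=\E\big(\varphi(M^{-1/2}\Delta\cdot y)\mid\mathcal T\big),
\]
so that $\E(\varphi(D)\mid x)=F(f(x_1),\dots,f(x_M))$. For each unit vector $\omega$, the Cauchy--Schwarz inequality gives $|\omega\cdot\nabla F|^2\le\|\varphi'\|_\infty^2\,\omega^TC^M\omega/M$. Hence
\[
|\nabla F|^2\le\frac{K\|\varphi'\|_\infty^2}M,\qquad|\partial_m^2F|\le\frac{K\|\varphi''\|_\infty}M.
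\]
Resampling the single point $x_m$ given $\mathcal T$ thus changes $F$ by at most $c(|\partial_mF|+1/M)$, where the derivative is taken at the original point. By the Efron--Stein inequality, the variance of $\E(\varphi(D)\mid x)$ given $\mathcal T$ is at most $c/M$. Therefore
\begin{equation}\label{quench}
\E(\varphi(D)\mid x)-\E(\varphi(D)\mid\mathcal T)\to0\quad\text{in probability}.
\end{equation}

\textbf{Second step: Gaussian approximation.} Let $I=\{m:|\Delta_m|\le M^{1/4}\}$ and
\[
\xi=\frac1{\sqrt M}\sum_m\Delta_m\bar f(\theta_m),\qquad D'=\xi+\frac1{\sqrt M}\sum_{m\in I}\Delta_m\epsilon_m,\qquad s^2=\frac1M\sum_{m\in I}\Delta_m^2v(\theta_m).
\]
Lindeberg's replacement argument gives
\begin{equation}\label{lind}
\big|\E(\varphi(D')\mid\mathcal T,\Delta)-\E(\varphi(\xi+sZ)\mid\mathcal T,\Delta)\big|\le cM^{-5/4}\sum_m\Delta_m^2.
\end{equation}
The expectation of the right-hand side given $\mathcal T$ is at most $cKM^{-1/4}$.\\

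\textbf{Third step: the cost of integer offspring numbers.} Let $r_m=\{w_m\}$. As $\Delta_m+r_m$ is an integer, we have $(\Delta_m+r_m)(\Delta_m+r_m-1)\ge0$, that is
\begin{equation}\label{integer}
\Delta_m^2\ge r_m(1-r_m)+(1-2r_m)\Delta_m,
\end{equation}
with equality when $N_m\in\{\lfloor w_m\rfloor,\lfloor w_m\rfloor+1\}$. Consequently
\begin{equation}\label{slow}
s^2\ge\frac1M\sum_mr_m(1-r_m)v(\theta_m)+\frac1M\sum_m(1-2r_m)v(\theta_m)\Delta_m-\frac{\|f\|_\infty^2}M\sum_{m\notin I}(1+|\Delta_m|).
\end{equation}
The function $w\mapsto\{w\}(1-\{w\})$ is Lipschitz, and $\max_m|w_m-g(x_m)|\to0$ in probability. By the law of large numbers, the first term of \eqref{slow} converges to $V^*$. Given $\mathcal T$, the second term is centered with variance at most $K\|f\|_\infty^4/M$. The third is at most $2\|f\|_\infty^2M^{-5/4}\sum_m\Delta_m^2$ in absolute value. Hence $(\sqrt{V^*}-s)^+\to0$ in probability, and in $L^1$ because it is bounded.\\

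\textbf{Proof of (i).} Let $\varphi\in\mathcal C$. Given $(\mathcal T,\Delta)$, the variable $D-D'$ is centered and independent of $D'$. By Jensen's inequality, $\E(\varphi(D)\mid\mathcal T,\Delta)\ge\E(\varphi(D')\mid\mathcal T,\Delta)$. For fixed $\xi$, the map $s\mapsto\E\varphi(\xi+sZ)$ is nondecreasing and $\|\varphi'\|_\infty$-Lipschitz on $\R_+$. With \eqref{lind} and the third step, we obtain, up to an error which tends to $0$ in probability,
\[
\E(\varphi(D)\mid\mathcal T)\ge\E\big(\varphi(\xi+\sqrt{V^*}Z)\mid\mathcal T\big).
\]
Since $\E(\xi\mid\mathcal T)=0$, the right-hand side is at least $\E\varphi(\sqrt{V^*}Z)$. We conclude with \eqref{quench}.\\

\textbf{Proof of (ii).} We label the particles in the sorted order and recall three properties of the pivotal method.
\begin{enumerate}
\item Each coordinate is a martingale which stays in $[\lfloor w_m\rfloor,\lceil w_m\rceil]$, and the sum of the coordinates is constant. So \eqref{unbiased} holds and $N_m\in\{\lfloor w_m\rfloor,\lceil w_m\rceil\}$.
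\item The product of two distinct coordinates is a supermartingale, so the off-diagonal entries of $C^M$ are nonpositive. Its rows sum to $0$, and hence
\[
y^TC^My=\frac12\sum_{i\ne j}|C_{ij}^M|(y_i-y_j)^2\le2\sum_iC_{ii}^My_i^2\le2\sum_iw_iy_i^2.
\]
\item The sum of the first $j$ coordinates is unchanged as long as two of them are non-integer. Afterwards it changes only through a single coordinate. Hence $|\sum_{m\le j}\Delta_m|<1$ for all $j$.
\end{enumerate}
The second property is preserved by averaging over the tie-breaking, and gives \textbf{I3} with $\kappa=2$. By the first, $I=\{1,\dots,M\}$, $D'=D$, and \eqref{slow} is an equality. So $s^2\to V^*$ in probability.

It remains to show that $\xi\to0$. Given $\varepsilon>0$, choose a finite linear combination $\tilde f$ of indicators of intervals such that $\eta((\bar f-\tilde f)^2\circ\theta)\le\varepsilon$. By the third property, $\sum_m\Delta_m\tilde f(\theta_m)$ is bounded uniformly in $M$. On $\Omega_M$, the second moment of $M^{-1/2}\sum_m\Delta_m(\bar f-\tilde f)(\theta_m)$ is at most $K\varepsilon$. Thus $\xi\to0$ in probability. Applying \eqref{quench} and \eqref{lind} to $\cos(u\,\cdot)$ and $\sin(u\,\cdot)$ gives \textbf{I4} with $V=V^*$.
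\end{proof}

\section{Proof of Proposition \ref{propperm}}\label{secperm}

In the case $\bar q=0$ the bound is due to Han and Niles-Weed \cite{han}. We follow their Gaussian representation of the permanent, and in addition control the top eigenvalue when $\bar q\ne0$.

Let $u=M^{-1/2}(1,\dots,1)^T$, $B=(\langle q_i,q_j\rangle/M)_{i,j}$ and $A=uu^T+B$. The matrix $B$ is positive semidefinite and has the same nonzero eigenvalues as $\Sigma$. We denote its eigenvalues by $\beta_1\ge\dots\ge\beta_M$, and those of $A$ by $\lambda_1\ge\dots\ge\lambda_M$. Note that $u^TBu=\|\bar q\|^2$. Expanding the square,
\[
\|L\|_2^2=\frac1{M!}\sum_{\tau\in\mathfrak S_M}\prod_{i=1}^M\big(1+\langle q_i,q_{\tau(i)}\rangle\big)=\frac{M^M}{M!}\,\mathrm{per}(A).
\]

\subsubsection*{Bound on the permanent}
Let $(\zeta_i)_{i\le M}$ be a circularly symmetric complex Gaussian vector with $\E(\zeta_i\bar\zeta_j)=A_{ij}$. By Wick's formula and the inequality of arithmetic and geometric means,
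\[
\mathrm{per}(A)=\E\prod_{i=1}^M|\zeta_i|^2\le M^{-M}\,\E\Big(\sum_{i=1}^M|\zeta_i|^2\Big)^M.
\]
The sum $\sum_i|\zeta_i|^2$ has the law of $\sum_i\lambda_i\mathcal E_i$, where the $\mathcal E_i$ are independent standard exponential variables. Since $\E(\mathcal E_i^k)=k!$, the multinomial formula gives
\begin{equation}\label{hM}
\|L\|_2^2\le\sum_{k_1+\dots+k_M=M}\ \prod_{i=1}^M\lambda_i^{k_i}.
\end{equation}

\subsubsection*{Bound on the eigenvalues}
We have $\lambda_1\ge u^TAu\ge1$. As $A$ is a rank one perturbation of $B$, interlacing gives $\lambda_{i+1}\le\beta_i\le r$. So \eqref{hM} yields
\[
\|L\|_2^2\le\lambda_1^M\prod_{i\ge2}\frac1{1-\lambda_i/\lambda_1}\le\lambda_1^M\prod_{i\ge1}\frac1{1-\beta_i}\le\lambda_1^M\exp\Big(\frac{\tr\Sigma}{1-r}\Big).
\]
Let $v$ be an eigenvector of $A$ for $\lambda_1$. Then $(\lambda_1-B)v=(u^Tv)u$. The matrix $\lambda_1-B$ is invertible, so $u^Tv\ne0$ and $u^T(\lambda_1-B)^{-1}u=1$. Multiplying by $\lambda_1$, we get
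\[
\lambda_1=1+u^TB(\lambda_1-B)^{-1}u\le1+\frac{\|\bar q\|^2}{1-r}.
\]
Hence $\lambda_1^M\le\exp(M\|\bar q\|^2/(1-r))$, and the proposition is proved.\qed

\section{Application to the Usual Schemes}\label{secex}

We omit the index of the step. The schemes of this section are all based on $\theta=g$.

\subsection{Verification of the Hypotheses}

\subsubsection*{Conditionally independent draws}
For the multinomial, residual and stratified schemes, $N$ is a sum of $M$ conditionally independent random unit vectors $\pi_j$, some of which may be deterministic. Then $C^M\preceq\sum_j\diag(\E(\pi_j\mid x))=\diag(w)$, and \textbf{I3} holds with $\kappa=1$. For the pivotal scheme in any order, \textbf{I3} holds with $\kappa=2$ by the proof of Proposition \ref{propopt}(ii).

With conditionally independent draws, \textbf{I4} holds as soon as the conditional variance of $D^M(f)$ converges in probability to a constant, by Lindeberg's theorem. For the multinomial scheme the limit is $\Var_{\hat\eta}(f)$. For the stratified scheme, we use the setting of \cite{FJ}:
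\begin{equation}\label{FJhyp}
\inf g>0,\qquad\text{and the law of $g$ under $\eta$ has a nonzero absolutely continuous component.}
\end{equation}
Under \eqref{FJhyp}, the first two moments of the conditional variance converge to $\sigma_2^2(f)$ and $(\sigma_2^2(f))^2$, where $\sigma_2^2(f)$ is the constant of \cite[Theorem 2.2]{FJ}. This is contained in Propositions 3.3 and 3.4 of \cite{FJ}, used with $s=1,2$ as in the third step of the proof of their Theorem 4.1. Hence \textbf{I4} holds with $V=\sigma_2^2$. When the offspring are listed in random order, their one-step variance is thus the exact resampling variance at every step.

\subsubsection*{Systematic resampling}
The input of each selection is already in random order. We may therefore include a uniform permutation in the scheme without changing the law of the filter.

\begin{lemma}
Under \textbf{I1} and \eqref{FJhyp}, systematic resampling applied after a uniform permutation satisfies \textbf{I3}.
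\end{lemma}

\begin{proof}
The function $u\mapsto\eta(1-\cos(2\pi ug))$ is continuous and positive on $[1/2,\infty)$. By the Riemann--Lebesgue lemma it is bounded below there by some $2c>0$. Its empirical version is $2\pi\bar g$-Lipschitz. We apply Hoeffding's inequality on a grid of $[1/2,2M]$ with $O(M)$ points. With probability tending to $1$, we obtain $\eta^M(g)\in[1/2,2]$ and
\begin{equation}\label{cramer}
\sum_{l=1}^M\big(1-\cos(2\pi kw_l)\big)\ge cM\qquad\text{for }1\le|k|\le M.
\end{equation}

Fix such an input. We generate the permutation with i.i.d.\ uniform keys $t_l$, and we set $S_m=\sum_{l:\,t_l<t_m}w_l$. Then $\Delta_m=b_m(U+S_m)$, where $U$ is uniform on $[0,1]$ and $b_m(u)=\lfloor u+w_m\rfloor-\lfloor u\rfloor-w_m$. This $1$-periodic function is centered, and it is the sum of a constant and the indicator of an arc. Its $k$-th Fourier coefficient therefore has modulus at most $1/(\pi|k|)$. For $m\ne j$, Parseval's formula gives
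\[
|C_{mj}^M|\le\sum_{k\ne0}\frac{\big|\E\, e^{2i\pi k(S_m-S_j)}\big|}{\pi^2k^2}.
\]
Given $t_m$ and $t_j$, each other key lies between them independently, with probability $t=|t_m-t_j|$. For $1\le|k|\le M$, by \eqref{cramer}, the conditional expectation of $e^{2i\pi k(S_m-S_j)}$ has modulus
\[
\prod_{l\ne m,j}\big|1-t+te^{2i\pi kw_l}\big|\le e^{-t(1-t)(cM-4)}.
\]
The density of $t$ is at most $2$, so the expectation of this bound is at most $8/(cM-4)$ for large $M$. The frequencies $|k|>M$ contribute $O(1/M)$. Thus $|C_{mj}^M|=O(1/M)$ uniformly in $m\ne j$, while $C_{mm}^M\le1/4$. So $\|C^M\|$ is bounded by a constant. Since $w_m\ge\inf g/2$, this gives \textbf{I3}.
\end{proof}

Theorems \ref{thcontig}(i) and \ref{thopt}(i) therefore apply to all the schemes above. With offspring listed in random order, none of them is asymptotically better than the sorted pivotal scheme, for any convex loss.

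\subsection{Comparison of the Variances}

Let $\bar f=\E_\eta(f\mid g)$ and $v=\Var_\eta(f\mid g)$. The constant $\sigma_2^2(f)$ of \cite{FJ} is the sum of a diagonal term $\eta(\beta(g)f^2)$, where $\beta(w)=\frac13\big(1-((1-w)^+)^3\big)$, and of finitely many cross terms. Each cross term is the expectation of $f(x_1)f(x_{j})$, $j\ge2$, times a function of the weights and of an independent uniform variable. It is unchanged when $f$ is replaced by $\bar f$. The contribution of one selection step to \eqref{sigma} is thus as follows.
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
scheme & part due to $f-\bar f$ & part due to $\bar f$\\
\hline
multinomial & $\eta(g\,v)$ & $\Var_{\hat\eta}(\bar f)$\\
\hline
stratified, under \eqref{FJhyp} & $\eta(\beta(g)\,v)$ & $\sigma_2^2(\bar f)$\\
\hline
sorted pivotal & $\eta(\{g\}(1-\{g\})\,v)$ & $0$\\
\hline
\end{tabular}
\end{center}
Sorting by weight removes the second part entirely. For the first part, $\{w\}(1-\{w\})<\beta(w)<w$ for all $w>0$, so the gain over stratified resampling is strict whenever $v$ does not vanish. The gain is largest for weakly informative weights. As $w\to1$, $\beta(w)$ tends to $1/3$, whereas $\{w\}(1-\{w\})\le|w-1|$ tends to $0$.

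\end{document}
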